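\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\env}[2]{{#2}_{#1}^{\operatorname{e}}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\lotimes}{\otimes^{\operatorname{L}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\vf}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
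\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{chunk}[subsection]{}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Proxy small modules and the diagonal]{Proxy small modules, the diagonal, and\\ locally complete intersection maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a surjection of commutative noetherian rings of finite flat dimension is locally complete intersection as soon as proxy smallness ascends along it for modules of finite length. In particular, a local ring is complete intersection if all its modules of finite length are proxy small. This answers a question of Briggs, Iyengar, Letz, and Pollitz, and one of Gheibi, Jorgensen, and Takahashi. It is also shown that, when the maximal ideals of $S$ have positive residual characteristic, a map $R\to S$ essentially of finite type is locally complete intersection if and only if $S$ is proxy small over $S\lotimes_RS$. No flatness or vanishing of Tor is assumed. In general, vanishing of Tor is needed only at the associated primes of $S$.
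\end{abstract}

\maketitle

\section*{Introduction}

This paper is about recognizing locally complete intersection maps of commutative noetherian rings from derived categories. The relevant notion, due to Dwyer, Greenlees, and Iyengar (see \cite{DGI}), is that of a \emph{proxy small} complex: one from which a perfect complex with the same support can be assembled using finitely many cones, shifts, and retracts. Briggs, Iyengar, Letz, and Pollitz~\cite{BILP} gave two criteria in these terms, one involving ascent of proxy smallness and the other the diagonal. We strengthen both.

The first criterion \cite[Theorem~3.2]{BILP} says that a surjection $R\to S$ of finite flat dimension is locally complete intersection precisely when proxy smallness of \emph{complexes} ascends from $R$ to $S$. We prove that modules suffice.

\begin{introthm}
\label{ithm:modules}
A surjective homomorphism $R\to S$ of finite flat dimension is locally complete intersection if and only if each $S$-module of finite length that is proxy small over $R$ is proxy small over $S$.
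\end{introthm}

For local rings only $c$ modules have to be tested, where $c$ is the grade of the kernel; see Theorem~\ref{th:test}. The ``if'' part holds also for local maps that are not surjective; see Theorem~\ref{th:local}. The case where $R$ is regular gives the following.

\begin{introthm}
\label{ithm:rings}
A commutative noetherian ring is locally complete intersection if and only if each of its modules of finite length is proxy small.
\end{introthm}

With complexes in place of modules this is a theorem of Pollitz~\cite{Pollitz}, globalized by Letz~\cite{Letz}. Whether modules are enough is asked at the end of \cite[Section~3]{BILP}. Briggs, Grifo, and Pollitz~\cite{BGP} proved that they are for equipresented local rings, and for rings with ``large enough cohomological support''. Theorem~\ref{ithm:rings} also answers the question of Gheibi, Jorgensen, and Takahashi~\cite[Question~3.12]{GJT} whether a local ring is complete intersection when its finitely generated modules have finite quasi-projective dimension. Besides the cases in \cite{BGP}, Chen, Hu, and Yang~\cite{CHY} recently settled some others, including codimension at most two. On the other hand, it was expected in \cite{BGP} that the artinian hypersurface \emph{quotients} of a ring always suffice as test modules. Example~\ref{ex:quotients} shows that they do not.

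The second criterion in \cite{BILP} says that a flat map $R\to S$ essentially of finite type is locally complete intersection precisely when $S$ is proxy small over $\env RS=S\lotimes_RS$. In \cite[Theorem~5.2]{BILP} flatness is relaxed to boundedness of $\Tor^R_*(S,S)$; see \cite[Section~7]{BIS} for further discussion of this criterion. Most of that hypothesis can be removed.

\begin{introthm}
\label{ithm:diagonal}
A homomorphism $R\to S$ essentially of finite type is locally complete intersection if and only if $S$ is proxy small over $\env RS$ and $\Tor^R_*(S_\fq,S_\fq)$ is bounded for those associated primes $\fq$ of $S$ such that $S/\fq$ contains $\mathbb Q$.
\end{introthm}

The condition on Tor holds automatically for rings of positive characteristic, for local rings of mixed characteristic, for finitely generated $\mathbb Z$-algebras, and for extensions of domains. In all these cases the diagonal alone decides the matter. In general the condition cannot be omitted; see Example~\ref{ex:char0}.

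Our test modules have the form $V/IV$, where $I$ is the kernel of $R\to S$ and $V$ is a discrete valuation ring. Such modules were introduced for this purpose in \cite{BGP}, with $V$ a quotient of a regular ring. We allow normalizations of singular curves, and we factor out the equations one at a time, choosing a new curve at each stage. What makes this possible is an elementary ascent result, Lemma~\ref{le:ascent}, which replaces the support varieties of \cite{BGP,Pollitz} and the Hochschild cohomology of \cite{BILP}. The same lemma, applied to the derived fiber, underlies Theorem~\ref{ithm:diagonal}. There positive characteristic enters through divided powers, as it does, in a deeper way, in the work of Turner~\cite{Turner} and Sch\"urg~\cite{Schurg} on cotangent complexes.

\section{Proxy smallness}

Here we fix terminology, state the known results that are used later, and prove two lemmas on small objects. Rings are commutative and noetherian. Dg algebras are graded-commutative and concentrated in non-negative homological degrees; \cite{Avramov:IFR} is our reference for them.

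\begin{chunk}
\label{ch:defs}
Let $A$ be a dg algebra and $M,N$ objects of its derived category $\dcat A$. We say $M$ \emph{finitely builds} $N$, and write $M\models_AN$, if $N$ lies in the thick subcategory $\thick(M)$ generated by $M$. We say $M$ \emph{builds} $N$ if $N$ lies in the localizing subcategory generated by $M$. Both relations are transitive and are preserved by exact functors that respect coproducts, for instance by restriction and extension of scalars. An object is \emph{small} if $A$ finitely builds it. An object $M$ is \emph{proxy small} if it finitely builds a small object that builds $M$.

If a morphism $\tau\colon M\to\shift^dM$ is nilpotent, then its cone finitely builds $M$. Indeed, it finitely builds the cone of each iterate $\tau^m$, and for $m\gg0$ the latter is $\shift^{dm}M\oplus\shift M$.
\end{chunk}

\begin{chunk}
\label{ch:fl}
Let $\fm$ be a maximal ideal in a ring $R$, set $k=R/\fm$, and let $K^R$ be the Koszul complex on a finite generating set for $\fm$. By theorems of Hopkins~\cite{Hopkins} and Neeman~\cite{Neeman}, recalled in \cite[1.11--1.13]{BILP}, the following conditions on a nonzero $M$ in $\thick(k)$ are equivalent:
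\begin{enumerate}[\quad\rm(a)]
\item $M$ is proxy small;
\item $M$ finitely builds a nonzero small object;
\item $M\models_RK^R$.
\end{enumerate}
They hold for $M=k$. Let $\wh R$ be the $\fm$-adic completion of $R$. Restriction from $\dcat{\wh R}$ to $\dcat R$ is an equivalence on the thick subcategories generated by $k$, and it matches the Koszul complexes. So these conditions are unaffected by localizing or completing at $\fm$.
\end{chunk}

\begin{chunk}
\label{ch:small}
Let $(R,\fm,k)$ be local. A complex $M$ whose homology is bounded below and degreewise finitely generated is small if and only if $\hh(k\lotimes_RM)$ has finite rank. In particular, a nonzero quotient ring $S$ is small over $R$ if and only if $K^S$ is.

Similarly, let $F$ be a dg algebra with $F_0=\hh_0(F)=k$ a field. A dg $F$-module $M$ with homology bounded below has a \emph{minimal} semifree resolution $G$, meaning that $k\otimes_FG$ has zero differential. Thus $k\lotimes_FM\ne0$ when $M\neq0$, and $M$ is small if and only if $\hh(k\lotimes_FM)$ has finite rank.
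\end{chunk}

\begin{chunk}
\label{ch:known}
A surjection of local rings is \emph{complete intersection} if its kernel is generated by a regular sequence. A surjection $R\to S$ is \emph{locally complete intersection} if this holds after localizing at each maximal, equivalently each prime, ideal of $S$. We use the following results.
\begin{enumerate}[\quad\rm(a)]
\item If a surjection of local rings $R\to S$ is complete intersection, then an $S$-complex that is proxy small over $R$ is proxy small over $S$; see \cite[Theorem~9.1]{DGI}.
\item In a local ring, an ideal of finite projective dimension that consists of zerodivisors is zero; see \cite[Corollary~1.4.7]{BH}.
\end{enumerate}
\end{chunk}

The next result takes the place of \cite[Lemma~3.8]{BILP}. Its proof is a ghost argument of a familiar kind; compare \cite{Christensen}. No finiteness is required of $N$.

\begin{lemma}
\label{le:ascent}
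Let $C\to D$ be a morphism of dg algebras with $D$ small over $C$. Let $Y$ be a dg $D$-module such that $D\lotimes_CN\models_DY$ for some $N$ in $\dcat C$. If $Y$ is small over $C$, then it is small over $D$.
\end{lemma}

\begin{proof}
Set $Y_0=Y$ and complete the counits of adjunction to exact triangles
\[
D\lotimes_CY_i\lra Y_i\xrightarrow{\ g_i\ }Y_{i+1}\lra
\]
in $\dcat D$. If $Y_i$ is small over $C$, then $D\lotimes_CY_i$ is small over $D$, hence over $C$, and so $Y_{i+1}$ is small over $C$. By induction, the cone of each $g_i$ is small over $D$, and therefore so is the cone of each composite $Y\to Y_i$.

The counit is a split epimorphism in $\dcat C$, so $g_i$ is zero there. The objects $W$ satisfying
\[
\operatorname{colim}_i\Hom_{\dcat D}(\shift^jW,Y_i)=0\quad\text{for all $j$}
\]
form a thick subcategory of $\dcat D$. By adjunction it contains $D\lotimes_CN$, so it contains $Y$. Considering the identity of $Y$, one finds that $Y\to Y_i$ is zero for some $i$. Then $\shift Y$ is a summand of the cone of this map, which is small over $D$.
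\end{proof}

The second lemma adapts the tensor nilpotence argument of \cite{Hopkins,Neeman} to dg algebras whose homology may be unbounded.

\begin{lemma}
\label{le:nilpotence}
Let $F$ be a dg algebra with $F_0=\hh_0(F)=k$ a field, in which each homogeneous element of positive degree is nilpotent. Then each nonzero small object $Y$ of $\dcat F$ finitely builds $F$.
\end{lemma}

\begin{proof}
Set $Y^*=\operatorname{RHom}_F(Y,F)$ and complete the evaluation map to an exact triangle of small objects
\[
Y^*\lotimes_FY\lra F\xrightarrow{\ \eta\ }G\lra
\]
with $G$ minimal semifree, on a basis $b_1,\dots,b_r$. Since $k\lotimes_FY\ne0$, evaluation becomes surjective in homology after applying $k\lotimes_F-$. Thus $k\otimes_F\eta=0$, that is, $\eta(1)=\sum u_jb_j$ with the $u_j$ of positive degree. The ideal $(u_1,\dots,u_r)$ is nilpotent, so $\eta^{\otimes m}\colon F\to G^{\otimes m}$ is zero for $m\gg0$, and $\shift F$ is a summand of its cone. On the other hand, $\eta^{\otimes m}$ is the composite of the maps $G^{\otimes i}\otimes_F\eta$ for $0\le i<m$. Their cones are shifts of $G^{\otimes i}\otimes_FY^*\lotimes_FY$, and these lie in $\thick(Y)$.
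\end{proof}

\section{Surjective maps}

This section contains the proofs of Theorems~\ref{ithm:modules} and \ref{ithm:rings}. Here is the first one again.

\begin{theorem}
\label{th:surjective}
Let $\vf\colon R\to S$ be surjective with $\pdim_RS$ finite. The following conditions are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $\vf$ is locally complete intersection;
\item each $S$-module of finite length that is proxy small over $R$ is proxy small over $S$.
\end{enumerate}
\end{theorem}

We deduce it in \ref{ch:proof-surjective} from a sharper local statement. An \emph{arc} on a complete local ring $R$ is a module-finite local homomorphism $R\to V$, where $(V,\fm_V)$ is a discrete valuation ring.

\begin{lemma}
\label{le:arc}
Let $(R,\fm,k)$ be a complete local ring and $I\subseteq\fm$ an ideal containing a nonzerodivisor. There are an arc $R\to V$ and a nonzerodivisor $f\in I$ such that $fV=IV\ne0$.
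\end{lemma}

\begin{proof}
Fix a nonzerodivisor $a\in I$ and let $\fp$ be maximal among the primes not containing $a$; note that $\fp\neq\fm$. Each height one prime of $R/\fp$ is minimal over $a$, so there are finitely many of them. By the principal ideal theorem they cover $\fm/\fp$, whence $\dim R/\fp=1$. As $R/\fp$ is a complete local domain, its normalization $V$ is local and module-finite over it. So $R\to V$ is an arc, and $IV\ne0$.

The ideal $I'=\{b\in I\mid bV\subseteq\fm_VIV\}$ is properly contained in $I$. Prime avoidance, which allows for one ideal that is not prime, yields an element $f$ of $I$ that lies neither in $I'$ nor in an associated prime of $R$. Then $fV=IV$.
\end{proof}

\begin{chunk}
\label{ch:test}
Let $(R,\fm,k)$ be a complete local ring, $I\subseteq \fm$ an ideal of grade $c$, and $S=R/I$. Applying Lemma~\ref{le:arc} $c$ times gives a maximal regular sequence $f_1,\dots,f_c$ in $I$ and, with $R_i=R/(f_1,\dots,f_i)$, arcs $R_{i-1}\to V_i$ such that $f_iV_i=IV_i\ne0$. Set
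\[
M_i=V_i/IV_i\qquad\text{for $1\le i\le c$.}
\]
Each $M_i$ is a module-finite $S$-algebra. It is an \emph{artinian hypersurface}, that is, an artinian local ring with principal maximal ideal. Since $f_i$ is a nonzerodivisor on both $R_{i-1}$ and $V_i$, one has
\begin{equation}
\label{eq:induced}
M_i\simeq R_i\lotimes_{R_{i-1}}V_i\quad\text{in $\dcat{R_i}$.}
\end{equation}
Moreover $M_i$ is small over $V_i$, so \ref{ch:fl} gives
\begin{equation}
\label{eq:residue}
M_i\models_{V_i}V_i/\fm_{V_i}\,.
\end{equation}
As an $R$-module, $V_i/\fm_{V_i}$ is a nonzero direct sum of copies of $k$. Hence $M_i\models_Rk$, and so $M_i$ is proxy small over $R$.
\end{chunk}

\begin{theorem}
\label{th:test}
In the setting of \ref{ch:test}, suppose $\pdim_RS$ is finite. The map $R\to S$ is complete intersection if and only if $M_1,\dots,M_c$ are proxy small over $S$.
\end{theorem}

\begin{proof}
The ``only if'' part is \ref{ch:known}(a). For the converse we prove by induction that $S$ is small over $R_i$ for $0\le i\le c$. The case $i=0$ is a hypothesis.

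Assume $S$ is small over $R_{i-1}$; then so is $K^S$. Since $M_i$ is proxy small over $S$, it finitely builds $K^S$ over $S$, and hence over $R_i$. Given \eqref{eq:induced}, Lemma~\ref{le:ascent} applies to $R_{i-1}\to R_i$ and shows that $K^S$ is small over $R_i$. By \ref{ch:small}, so is $S$.

Thus the ideal $IR_c$ has finite projective dimension over $R_c$. It consists of zerodivisors, so it is zero by \ref{ch:known}(b). That is to say, $I=(f_1,\dots,f_c)$.
\end{proof}

\begin{chunk}
\label{ch:proof-surjective}
\begin{proof}[Proof of Theorem~\ref{th:surjective}]
(1)$\Rightarrow$(2) This holds even for complexes, by \cite[Theorem~3.2]{BILP}.

(2)$\Rightarrow$(1) Fix a maximal ideal $\fn$ of $S$. Its preimage $\fm$ is a maximal ideal of $R$, and the induced map $\wh R\to\wh S$ of completions has finite projective dimension. The modules $M_i$ attached to this map have finite length over $S$. They are proxy small over $\wh R$, hence over $R$ by \ref{ch:fl}, hence over $S$ by hypothesis, and hence over $\wh S$. By Theorem~\ref{th:test} the map $\wh R\to\wh S$ is complete intersection, and so is $R_\fm\to S_\fn$.
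\end{proof}
\end{chunk}

A ring $S$ is \emph{locally complete intersection} if its completion at each maximal ideal is the quotient of a regular local ring by a regular sequence. Following \cite{GJT}, a nonzero module $M$ has \emph{finite quasi-projective dimension} if there is a bounded complex of projective modules, not acyclic, each of whose homology modules is a finite direct sum of copies of $M$.

\begin{corollary}
\label{co:rings}
For a ring $S$ the following conditions are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $S$ is locally complete intersection;
\item each finitely generated $S$-module is proxy small;
\item each $S$-module of finite length is proxy small;
\item each module-finite $S$-algebra that is an artinian hypersurface is proxy small over $S$.
\end{enumerate}
When $S$ is local they are also equivalent to:
\begin{enumerate}[\quad\rm(1),start=5]
\item each nonzero finitely generated $S$-module has finite quasi-projective dimension;
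\item each nonzero $S$-module of finite length has finite quasi-projective dimension.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (1)$\Rightarrow$(2) is contained in \cite[Corollary~3.14]{BILP}, and (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. Assume (4), and write the completion of $S$ at a maximal ideal as $R/I$ with $R$ a complete regular local ring. By \ref{ch:fl} and Theorem~\ref{th:test}, the ideal $I$ is generated by a regular sequence. So (1) holds.

Let $S$ be local. The implication (1)$\Rightarrow$(5) is known: finitely generated modules over a complete intersection have finite complete intersection dimension~\cite{AGP}, and such modules have finite quasi-projective dimension, by Dey, Ferraro, and Gheibi~\cite[Section~3]{DFG}. Clearly (5)$\Rightarrow$(6). Finally, a complex witnessing that a module $M$ of finite length has finite quasi-projective dimension is nonzero, small, and finitely built from $M$. Thus (6)$\Rightarrow$(3), by \ref{ch:fl}.
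\end{proof}

In (4) one cannot restrict to quotients of $S$, whatever the residue field.

\begin{example}
\label{ex:quotients}
Let $k$ be a field and set
\[
Q=k[\![x,y,z]\!]\,,\qquad T=Q/(x,y)^6\,,\qquad g=x^2+y^3+z^5\,,\qquad S=T/(g)\,.
\]
The only associated prime of $T$ is $(x,y)$, so $g$ is a nonzerodivisor on $T$. Since $T$ is not complete intersection, neither is $S$. We claim that each artinian hypersurface quotient $H$ of $S$ is proxy small over $S$.

Write $H=k[\![t]\!]/(t^d)$ and lift $Q\to H$ to a surjection of $k$-algebras $Q\to k[\![t]\!]$. One of $x,y,z$ acquires order one. If $x$ does, then $g$ has order $2$. If $y$ does and $x$ does not, then $g$ has order $3$. In the remaining case $g$ has order $4$ or $5$. Hence $d\le5$, and $T\to H$ factors through $k[t]/(t^6)$. The modules $H_j=k[t]/(t^j)$ fit in exact sequences of $k[t]/(t^6)$-modules
\[
0\lra H_j\lra H_{j+1}\oplus H_{j-1}\lra H_j\lra0\qquad\text{for $1\le j\le5$.}
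\]
It follows that $H\models_Tk$. So $H$ is proxy small over $T$, and then over $S$ by \ref{ch:known}(a).
\end{example}

\begin{remark}
In \cite[3.10]{BILP} it is suggested that one need only test $S$-complexes that are \emph{small} over $R$. We do not settle this: the modules $M_i$ finitely build $k$ over $R$, so they are small over $R$ only when $R$ is regular.
\end{remark}

\section{Local homomorphisms}

As noted in \cite[Remark~5.4]{BILP}, the ascent criterion given there has no evident analogue for maps that are not surjective. Modules of finite length provide one.

\begin{chunk}
\label{ch:cohen}
Let $\vf\colon(R,\fm,k)\to(S,\fn,l)$ be a local homomorphism. By \cite[(1.1)]{AFH}, the map $R\to\wh S$ has a \emph{Cohen factorization} $R\to R'\to\wh S$: the local ring $R'$ is complete and flat over $R$, the ring $R'/\fm R'$ is regular, and $R'\to\wh S$ is surjective. If $\vf$ has finite flat dimension, then $\pdim_{R'}\wh S$ is finite \cite[(3.2)]{AFH}. The map $\vf$ is \emph{complete intersection at $\fn$} if $R'\to\wh S$ is complete intersection; this does not depend on the factorization \cite{Avramov:lci}.
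\end{chunk}

\begin{theorem}
\label{th:local}
Let $\vf\colon(R,\fm,k)\to(S,\fn,l)$ be a local homomorphism of finite flat dimension. If each $S$-module of finite length that is proxy small over $R$ is proxy small over $S$, then $\vf$ is complete intersection at $\fn$. The converse holds when $k=l$.
\end{theorem}

\begin{proof}
Choose a Cohen factorization and let $M_i$ be the modules attached to $R'\to\wh S$ in \ref{ch:test}. They have finite length over $S$. By \eqref{eq:residue}, over $R$ each $M_i$ finitely builds a nonzero $k$-vector space, hence $k$, and hence $K^R$. In turn $K^R$ builds $k$, and so builds $M_i$, which is annihilated by a power of $\fm$. Thus $M_i$ is proxy small over $R$. By hypothesis it is proxy small over $S$, and so over $\wh S$. Now apply Theorem~\ref{th:test}.

Suppose $k=l$ and $\vf$ is complete intersection at $\fn$. Sending variables $\boldsymbol y=y_1,\dots,y_e$ to generators of $\fn$ gives a Cohen factorization with $R'=\wh R[\![\boldsymbol y]\!]$. The maps $\wh R\to R'\to R'/(\boldsymbol y)=\wh R$ compose to the identity. Let $M\ne0$ be an $S$-module of finite length that is proxy small over $R$. It has finite length over $R$, so it is proxy small over $\wh R$.

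Set $L=\wh R\lotimes_{R'}M$, an object of $\dcat{\wh R}$. Over $R'$ it is the Koszul complex on $\boldsymbol y$ with coefficients in $M$, so $M\models_{R'}L$. Each $y_i$ acts nilpotently on $M$, so also $L\models_{R'}M$, by \ref{ch:defs}. Restricting along $\wh R\to R'$ gives $L\models_{\wh R}M\models_{\wh R}K^{\wh R}$. Restricting the relation $L\models_{\wh R}K^{\wh R}$ along $R'\to\wh R$ then gives
\[
M\models_{R'}L\models_{R'}K^{\wh R}\,.
\]
The last complex is nonzero and small over $R'$. Thus $M$ is proxy small over $R'$, hence over $\wh S$ by \ref{ch:known}(a), and hence over $S$.
\end{proof}

Without the condition on residue fields the converse fails, even for \'etale maps.

\begin{example}
Let $S=\mathbb C[\![x,y,z,w]\!]/(x^2,xy,yz,zw,w^2)$, and let $R$ be the fixed ring of the conjugate-linear involution exchanging $x$ with $w$, and $y$ with $z$. Then $S=\mathbb C\otimes_{\mathbb R}R$, so $R\to S$ is a finite \'etale local map. The $S$-modules $M=S/(y,z,w)$ and $N=S/(x,y,z)$ are isomorphic over $R$. Comparing monomials gives an exact sequence
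\[
0\lra S\lra S/(y,w)\oplus S/(y,z)\oplus S/(x,z)\lra M\oplus N\lra0\,.
\]
Each summand $T$ in the middle is a complete intersection ring having $M$ or $N$ as a quotient, so $M\oplus N\models_SK^S\otimes_ST$, by Corollary~\ref{co:rings} and \ref{ch:fl}. Tensoring the sequence with $K^S$ shows that $M\oplus N\models_SK^S$. Hence $M$ is proxy small over $R$.

However, $M$ is small over $Q=\mathbb C[\![x,y,z,w]\!]/(x^2)$. Were $M$ proxy small over $S$, then $K^S$, and so $S$, would be small over $Q$. This is false: for $\fp=(x,z,w)$ the nonzero module $S_\fp$ is annihilated by $x$, so $\Tor^Q_i(Q/(x),S_\fp)\cong S_\fp$ for all $i\ge0$.
\end{example}

\section{Essentially of finite type maps}

\begin{chunk}
\label{ch:eft}
Let $\vf\colon R\to S$ be essentially of finite type. It factors as $R\to\wt R\to S$, where $\wt R$ is a localization of a polynomial ring $R[x_1,\dots,x_d]$ and the second map is surjective. By definition, $\vf$ is locally complete intersection if $\wt R\to S$ is; the choice of factorization is immaterial.

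The derived enveloping algebra $\env RS$ is $B\otimes_RB$, for a dg algebra resolution $B\to S$ that is degreewise flat over $R$. Different choices of $B$ give dg $R$-algebras linked by quasi-isomorphisms compatible with the maps to $S$; see \cite[2.2]{BILP}. Theorem~5.2 of \cite{BILP} states that $\vf$ is locally complete intersection if and only if $S$ is proxy small over $\env RS$ and $\Tor^R_i(S,S)=0$ for $i\gg0$.
\end{chunk}

The following is Theorem~\ref{ithm:diagonal}.

\begin{theorem}
\label{th:diagonal}
Let $\vf\colon R\to S$ be essentially of finite type. The following conditions are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $\vf$ is locally complete intersection;
\item $S$ is proxy small in $\dcat{\env RS}$, and for each associated prime $\fq$ of $S$ with $\mathbb Q\subseteq S/\fq$ one has $\Tor^R_i(S_\fq,S_\fq)=0$ for $i\gg0$.
\end{enumerate}
\end{theorem}

The proof is in \ref{ch:proof-diagonal}. It rests on three results in the setting below, where nothing is assumed about flat dimension.

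\begin{chunk}
\label{ch:setup}
Let $(R,\fm,k)\to S$ be a surjection of local rings with kernel $I$. By prime avoidance, $I$ has a minimal generating set $f_1,\dots,f_n$ such that $f_1,\dots,f_c$ is a maximal regular sequence in $I$. Let $E$ be the Koszul complex on $f_1,\dots,f_n$, with $\partial e_i=f_i$. Extend $E$ to a Tate resolution $B$ of $S$ over $R$, by adjoining exterior and divided power variables of degree at least two; see \cite{Tate} or \cite[Section~6]{Avramov:IFR}. Minimality of the $f_i$ gives $\partial(B_2)\subseteq\fm B_1$. Set $A=B\otimes_RB$. For an $S$-algebra $T$ set
\[
\Lambda_T=E\otimes_RT\ \subseteq\ F_T=B\otimes_RT\,.
\]
Thus $\Lambda_T$ is an exterior algebra with zero differential, and $F_T$ is augmented to $T$.

For $W$ in $\dcat A$ and $N$ in $\dcat{F_T}$, form $W\lotimes_BN$ using the second factor of $A$. This is an object of $\dcat{F_T}$, with $B$ acting through the first factor of $A$ and $T$ acting on $N$. The construction is exact in each variable, and
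\begin{equation}
\label{eq:action}
S\lotimes_BN\simeq N\qquad\text{and}\qquad A\lotimes_BN\simeq F_T\otimes_TN\,.
\end{equation}

Fix a small dg $A$-module $P$ such that $S\models_AP$, and set $P_T=P\lotimes_BT$. By \eqref{eq:action}, the dg $F_T$-module $P_T$ is small and is finitely built from $T$. In particular it is small over $T$. One has $\hh(P_S)\cong\hh(P)$ and $P_T\simeq P_S\lotimes_ST$. Therefore, if $\fp$ is a prime of $S$ with residue field $\kappa$, then $P_\kappa\ne0$ if and only if $\hh(P)_\fp\ne0$.
\end{chunk}

The modules $N_i$ in the next proof are analogues, over the derived fiber, of the test complexes in \cite[Theorem~3.12]{BILP}.

\begin{lemma}
\label{le:exterior}
In the setting of \ref{ch:setup}, the dg module $P_k$ is small over the subalgebra $\Lambda(i)$ of $\Lambda_k$ generated by $e_1,\dots,e_i$, for $0\le i\le n$.
\end{lemma}

\begin{proof}
Set $F=F_k$; its differential vanishes on elements of degree at most two. For $1\le i\le n$ let $N_i$ be the quotient of $F$ by the dg ideal spanned by the elements of degree at least two and the $e_j$ with $j\ne i$. The exact sequence
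\[
0\lra\shift k\lra N_i\lra k\lra0
\]
of dg $F$-modules defines a morphism $\tau\colon k\to\shift^2k$ in $\dcat F$. The sequence splits after applying $F\otimes_k-$, so $A\lotimes_B\tau=0$, by \eqref{eq:action}.

The objects $W$ of $\dcat A$ for which $W\lotimes_B\tau$ is nilpotent form a thick subcategory: if the $a$th and $b$th iterates vanish on two vertices of an exact triangle, then the $(a+b)$th vanishes on the third. Hence $P\lotimes_B\tau$ is nilpotent. Its cone is a shift of $P\lotimes_BN_i$, so \ref{ch:defs} gives the second relation in
\[
N_i\models_FP\lotimes_BN_i\models_FP_k\,.
\]
The first one comes from $S\models_AP$ and \eqref{eq:action}.

Over $\Lambda(i)$ one has $N_i\simeq\Lambda(i)\lotimes_{\Lambda(i-1)}k$. Since $P_k$ is small over $\Lambda(0)=k$, the result follows by induction from Lemma~\ref{le:ascent}.
\end{proof}

In positive characteristic any nonzero $P$ is enough, regardless of its support.

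\begin{proposition}
\label{pr:charp}
In the setting of \ref{ch:setup}, if $P\ne0$ and $k$ has characteristic $p>0$, then $R\to S$ is complete intersection.
\end{proposition}

\begin{proof}
In $F_k$ elements of odd degree square to zero, and an element $u$ of positive even degree satisfies $u^p=p!\,u^{(p)}=0$. As $P_k$ is nonzero and small, it finitely builds $F_k$, by Lemma~\ref{le:nilpotence}. So $F_k$ is small over $\Lambda(c)$, by Lemma~\ref{le:exterior}.

Let $E'\subseteq E$ be the Koszul complex on $f_1,\dots,f_c$. It is quasi-isomorphic to $R_c=R/(f_1,\dots,f_c)$, and $B$ is semifree over it. Therefore
\[
k\lotimes_{R_c}S\simeq k\otimes_{E'}B\simeq k\lotimes_{\Lambda(c)}F_k\,,
\]
and the homology of this complex has finite rank. Thus $\pdim_{R_c}S$ is finite, and \ref{ch:known}(b) gives $IR_c=0$.
\end{proof}

In any characteristic, the number of equations is constant along the support of $P$. From now on primes of a quotient ring are identified with their preimages.

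\begin{proposition}
\label{pr:constant}
In the setting of \ref{ch:setup}, if $\fp$ is a prime of $S$ with $\hh(P)_\fp\ne0$, then $f_1,\dots,f_n$ is a minimal generating set for $I_\fp$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the residue field at $\fp$, and set $Z=S\lotimes_{\Lambda_S}P_S$. Since $\hh(P_S)$ is finitely generated over $S$, the homology of $Z$ is bounded below and degreewise finitely generated. For each $S$-algebra $T$ one has
\[
Z\lotimes_ST\simeq T\lotimes_{\Lambda_T}P_T\,.
\]
Taking $T=k$, Lemma~\ref{le:exterior} and \ref{ch:small} show that $Z$ is small over $S$. Taking $T=\kappa$, one deduces that $P_\kappa$ is small over $\Lambda_\kappa$. By hypothesis it is nonzero.

Suppose the $f_i$ do not generate $I_\fp$ minimally. Then some cycle in $E_1$ has nonzero image in $\Lambda_\kappa$. The cycles in $E_1$ are spanned by $\partial(E_2)$, which maps to zero in $\Lambda_\kappa$, and the boundaries of the variables of degree two in $B$. So there is such a variable $y$ for which $z=\partial y$ is nonzero in $\Lambda_\kappa$.

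The elements $y^{(j)}$ and $zy^{(j)}$, for $j\ge0$, span a dg subalgebra $D$ of $F_\kappa$. As $\partial y^{(j)}=zy^{(j-1)}$, the augmentation $D\to\kappa$ is a quasi-isomorphism. So in $\dcat D$ the object $P_\kappa$ is a nonzero direct sum of shifts of $\kappa$. The same then holds over the subalgebra $C=\kappa\oplus\kappa z$ of $D$. But $\Lambda_\kappa$ is free of finite rank over $C$, so $P_\kappa$ is small over $C$, whereas $\kappa$ is not. This is a contradiction.
\end{proof}

\begin{chunk}
\label{ch:proof-diagonal}
\begin{proof}[Proof of Theorem~\ref{th:diagonal}]
(1)$\Rightarrow$(2) This follows from the result quoted in \ref{ch:eft}, for $\Tor^R_*(S_\fq,S_\fq)$ is a localization of $\Tor^R_*(S,S)$.

(2)$\Rightarrow$(1) Factor $\vf$ through $\wt R$ as in \ref{ch:eft}, and let $B$ be a Tate resolution of $S$ over $\wt R$. It is degreewise flat over $R$, so $A=B\otimes_RB$ represents $\env RS$, and $\wt A=B\otimes_{\wt R}B$ represents $\env{\wt R}S$. Let $P$ be a small dg $A$-module that is finitely built from $S$ and builds $S$.

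We first transfer $P$ to $\wt A$. The elements $x_i\otimes1-1\otimes x_i$ form a regular sequence generating the kernel of $A_0=\wt R\otimes_R\wt R\to\wt R$, and $A$ is degreewise free over $A_0$. So the Koszul complex on these elements, with coefficients in $A$, is a semifree resolution of $\wt A$. They act as zero on $S$, so $\hh(\wt A\lotimes_AS)$ is a graded free $S$-module of rank $2^d$. Since $\hh_0(\wt A)=S$, truncation shows that $S\models_{\wt A}\wt A\lotimes_AS$. Consequently the small dg $\wt A$-module $\wt P=\wt A\lotimes_AP$ is finitely built from $S$. It builds $\wt A\lotimes_AS$, so $\hh(\wt P)_\fp\ne0$ for each prime $\fp$ of $S$. Thus, for each prime $\fn$ of $S$, the map $\wt R_\fn\to S_\fn$ and the dg module $\wt P_\fn$ are as in \ref{ch:setup}, up to a change of resolution.

Next we verify that $\wt R_\fq\to S_\fq$ is complete intersection for each associated prime $\fq$ of $S$. If $S/\fq$ does not contain $\mathbb Q$, then $\fq$ lies in a maximal ideal $\fn$ of positive residual characteristic. The map $\wt R_\fn\to S_\fn$ is complete intersection, by Proposition~\ref{pr:charp}, and so is its localization at $\fq$. If $S/\fq$ contains $\mathbb Q$, extend scalars along the localization $A\to B_\fq\otimes_RB_\fq$ to see that $S_\fq$ is proxy small over $\env R{(S_\fq)}$. Given the hypothesis on Tor, the result quoted in \ref{ch:eft} applies to $R\to S_\fq$ and gives the assertion.

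Finally, fix a prime $\fn$ of $S$, and let $f_1,\dots,f_n$ be a minimal generating set, as in \ref{ch:setup}, for the kernel $I$ of $\wt R_\fn\to S_\fn$. Consider the surjection of graded $S_\fn$-algebras
\[
\pi\colon S_\fn[t_1,\dots,t_n]\lra\bigoplus_{j\ge0}I^j/I^{j+1}\,,\qquad t_i\mapsto f_i+I^2\,.
\]
Let $\fq$ be an associated prime of $S_\fn$. The $f_i$ generate $I_\fq$ minimally, by Proposition~\ref{pr:constant}, so by the preceding paragraph they form a regular sequence in $\wt R_\fq$. Hence $\pi_\fq$ is bijective \cite[Theorem~16.2]{Matsumura}. The kernel of $\pi$ is thus a submodule of a free $S_\fn$-module that vanishes at each associated prime of $S_\fn$, so it is zero. This means that $f_1,\dots,f_n$ is quasi-regular, and therefore regular \cite[Theorem~16.3]{Matsumura}.
\end{proof}
\end{chunk}

\begin{corollary}
Let $\vf\colon R\to S$ be essentially of finite type. Assume either that
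\begin{enumerate}[\quad\rm(a)]
\item $S/\fn$ has positive characteristic for each maximal ideal $\fn$ of $S$; or that
\item $R$ is reduced and $S$ is torsion-free over $R$.
\end{enumerate}
Then $\vf$ is locally complete intersection if and only if $S$ is proxy small in $\dcat{\env RS}$.
\end{corollary}

\begin{proof}
Under (a), no quotient $S/\fq$ contains $\mathbb Q$. Under (b), an associated prime $\fq$ of $S$ contracts to a minimal prime $\fp$ of $R$. As $R_\fp$ is a field, $S_\fq$ is flat over $R$. In both cases the condition on Tor in Theorem~\ref{th:diagonal} holds.
\end{proof}

The dependence on the characteristic is genuine.

\begin{example}
\label{ex:char0}
Let $k$ be a field. The surjection $R=k[t]/(t^2)\to k$ is not complete intersection. It has a Tate resolution $R\langle e,y\rangle$ with $\partial e=t$ and $\partial y=te$, so $\env Rk$ is quasi-isomorphic to $F=k\langle e,y\rangle$, with zero differential. In characteristic zero, $y$ is a polynomial variable. Then $F/(y)=k\oplus ke$ is small over $F$ and finitely built from $k$. It also builds $k$, which is a module over it. So $k$ is proxy small over $\env Rk$. By Theorem~\ref{th:diagonal}, this fails when $k$ has positive characteristic.
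\end{example}

\begin{thebibliography}{99}

\bibitem{Avramov:IFR}
L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{Avramov:lci}
L.~L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. (2) \textbf{150} (1999), 455--487.

\bibitem{AFH}
L.~L. Avramov, H.-B. Foxby, and B.~Herzog, \emph{Structure of local homomorphisms}, J. Algebra \textbf{164} (1994), 124--145.

\bibitem{AGP}
L.~L. Avramov, V.~N. Gasharov, and I.~V. Peeva, \emph{Complete intersection dimension}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{86} (1997), 67--114.

\bibitem{BGP}
B.~Briggs, E.~Grifo, and J.~Pollitz, \emph{Constructing nonproxy small test modules for the complete intersection property}, Nagoya Math. J. \textbf{246} (2022), 412--429.

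\bibitem{BILP}
B.~Briggs, S.~B. Iyengar, J.~C. Letz, and J.~Pollitz, \emph{Locally complete intersection maps and the proxy small property}, Int. Math. Res. Not. IMRN (2022); arXiv:2007.08562.

\bibitem{BIS}
B.~Briggs, S.~B. Iyengar, and G.~Stevenson, \emph{Proxy-small objects present compactly generated categories}, New York J. Math. \textbf{31} (2025), 701--721.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Univ. Press, 1998.

\bibitem{CHY}
H.~Chen, J.~Hu, and X.~Yang, \emph{Quasi-projective dimensions of complexes over rings}, arXiv:2604.09279.

\bibitem{Christensen}
J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem{DFG}
S.~Dey, L.~Ferraro, and M.~Gheibi, \emph{Complete intersection and quasi-homological dimensions}, arXiv:2609.26686.

\bibitem{DGI}
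W.~Dwyer, J.~P.~C. Greenlees, and S.~Iyengar, \emph{Finiteness in derived categories of local rings}, Comment. Math. Helv. \textbf{81} (2006), 383--432.

\bibitem{GJT}
M.~Gheibi, D.~A. Jorgensen, and R.~Takahashi, \emph{Quasi-projective dimension}, Pacific J. Math. \textbf{312} (2021), 113--147.

\bibitem{Hopkins}
M.~J. Hopkins, \emph{Global methods in homotopy theory}, Homotopy theory (Durham, 1985), London Math. Soc. Lecture Note Ser. 117, Cambridge Univ. Press, 1987, 73--96.

\bibitem{Letz}
J.~C. Letz, \emph{Local to global principles for generation time over commutative noetherian rings}, Homology Homotopy Appl. \textbf{23} (2021); arXiv:1906.06104.

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem{Neeman}
A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem{Pollitz}
J.~Pollitz, \emph{The derived category of a locally complete intersection ring}, Adv. Math. \textbf{354} (2019), 106752.

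\bibitem{Schurg}
T.~Sch\"urg, \emph{Quillen's finiteness conjecture for the cotangent complex in positive characteristic}, arXiv:2610.03208.

\bibitem{Tate}
J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem{Turner}
J.~M. Turner, \emph{On simplicial commutative algebras with vanishing Andr\'e--Quillen homology}, Invent. Math. \textbf{142} (2000), 547--558.

\end{thebibliography}

\end{document}
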